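\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Optimal curvature bounds for the Dirichlet metric]{Optimal curvature bounds for the Dirichlet metric on the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calamai and Zheng proved that the sectional curvature of the Dirichlet metric is bounded on the planes through a fixed tangent vector. We determine the best such bound up to absolute constants: it is the sup norm of one explicit tensor. We also prove a pinching inequality for these planes. In complex dimension $n\ge3$, the infimum of their curvatures is at least $-(n-1)$ times the supremum, and $n-1$ is optimal at every K\"ahler metric. On K\"ahler surfaces the inequality holds with an absolute constant.
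\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $\HH$ be the space of K\"ahler metrics in a fixed class, of volume $V$. Two Riemannian structures on $\HH$ have a well understood curvature. The \emph{Mabuchi metric} is non-positively curved \cite{Mab}, and the \emph{Calabi metric} has constant curvature $1/(4V)$ \cite{Cal}.

A third structure, the \emph{Dirichlet metric}, pairs two variations of the potential through their gradients. Calamai \cite{Cal} showed that it is flat when $n=1$. For general $n$, Calamai and Zheng \cite[Section 3.2]{CZ} computed its sectional curvature $K$. Their main theorem says that, for each $\om\in\HH$ and each tangent vector $u\neq0$, there is a finite constant $K(\om,u)$ with
\begin{equation}\label{CZbound}
-K(\om,u)\le K(u,v)\le K(\om,u)\qquad\text{for all }v .
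\end{equation}
The proof estimates the two terms of the curvature formula separately, and this can lose an arbitrarily large factor (cf.\ Remark \ref{radial}). Later, Calamai, Petrecca and Zheng \cite{CPZ} solved the Cauchy problem for geodesics. They also proved a Rauch comparison theorem, which assumes an upper bound for the curvature of the planes through the velocity.

In this paper we find the true size of the constant in \eqref{CZbound}. Let $K_+(u)$ and $K_-(u)$ be the supremum and the infimum of $K(u,\cdot)$. We attach to $u$ a Hermitian tensor $T_u$ on $M$, which is computed by solving one Poisson equation. For $n\ge2$ and $u$ of unit length we prove
\[
\tfrac16\|T_u\|_\infty\le\sup_v|K(u,v)|\le C_0\|T_u\|_\infty
\]
(cf.\ Theorem \ref{main}). The constant $C_0$ depends neither on the metric, nor on the manifold, nor on the dimension, and for $n\ge3$ one can take $C_0=3/4$. The same theorem determines $K_+(u)$ within a factor $3/2$. It also bounds $K_+(u)$ from below by a positive number independent of $u$.

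Next we show that the two sides of \eqref{CZbound} are tied to each other. For $n\ge3$,
\[
K_-(u)\ge-(n-1)\,K_+(u)
\]
(cf.\ Theorem \ref{pinch}). There is no K\"ahler metric, on any manifold, at which $n-1$ can be lowered (cf.\ Theorem \ref{sharp}). For $n=2$ we prove the inequality with an absolute constant. The best constant in that case is at least $1$, and we do not determine it.

The lower bounds are the main difficulty, because the curvature contains a non-local term and no constant may depend on the geometry of $M$. For $n\ge3$ we use the Hodge--Riemann relations for $(2,1)$-forms, in the way known from the archimedean part of the arithmetic Hodge index problem (see K\"unnemann \cite{Kun}). For $n=2$ the problem becomes a commutator estimate in the spirit of Coifman, Rochberg and Weiss \cite{CRW}, which has to be uniform over all K\"ahler surfaces. There we replace the Calder\'on--Zygmund decomposition by an obstacle problem. This idea has its roots in Br\'ezis and Strauss \cite{BS}. It was used for dimension-free weak type estimates by Ouyang, Spector and Stockdale \cite{OSS}; see \cite{CCLZ} for its use with Hessians. We need a weighted version with a variable height.

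\section{Notations and definitions}

We fix a point $\om\in\HH$ and put $\om_k=\om^k/k!$. Functions are real valued, and they are integrated against $\om_n$. Through K\"ahler potentials, $\HH$ is an open subset of $C^\infty(M)/\mathbb R$, and this vector space is its tangent space.

At a point where $\om=i\sum dz^j\wedge d\bar z^j$, the $dz^j$ are orthonormal for the Hermitian product $(\cdot,\cdot)$ on $(1,0)$-forms. We regard the complex Hessian $H_f=(f_{j\bar k})$ as a Hermitian endomorphism of these forms, and we set $\Delta f=\tr H_f$. The Hilbert--Schmidt norm is written $|\cdot|$ and the $L^2$ norm $\|\cdot\|_2$. The first positive eigenvalue of $-\Delta$ is $\lambda_1$. As in \cite{CZ}, we put
\[
C[f]=(\Delta f)I-H_f ,
\]
so that $i\p\bp f\wedge i\p\bp g\wedge\om_{n-2}=\tr(C[f]H_g)\,\om_n$. By Stokes' theorem $\tr(C[f]H_g)$ has integral zero. In particular
\begin{equation}\label{L2}
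\|H_f\|_2=\|\Delta f\|_2 ,\qquad f\in W^{2,2}(M).
\end{equation}

\begin{defn}
The \emph{Dirichlet metric} is
\[
\langle u,v\rangle=\int_M(\p u,\p v)=-\int_M u\,\Delta v,\qquad \|u\|^2=\langle u,u\rangle .
\]
For tangent vectors $u,v$, the tangent vector $A_uv=A_vu$ is defined by
\[
\Delta A_uv=\tr(C[u]H_v).
\]
\end{defn}

The derivative of $\langle v,w\rangle$ when the base point moves in the direction $u$ is
\[
c(u,v,w)=-\int_M w\; i\p\bp u\wedge i\p\bp v\wedge\om_{n-2}.
\]
Integration by parts shows that $c$ is totally symmetric, and that
\begin{equation}\label{cubic}
c(u,v,w)=\langle A_uv,w\rangle=\int_M(C[u]\p v,\p w).
\end{equation}
Thus $A_u$ is symmetric and bounded for $\|\cdot\|$. On constant vector fields, the Levi-Civita covariant derivative is $D_uv=\frac12A_uv$.

We recall the curvature formula of \cite{CZ} in order to fix its normalization. It is an instance of the formula for Hessian metrics, see \cite{Tot}. Let $\delta_u$ be the derivative in the direction $u$. Differentiating \eqref{cubic} shows that $\delta_uA_v+A_uA_v$ is symmetric in $u$ and $v$. Hence the curvature tensor is
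\[
\tfrac12(\delta_uA_v-\delta_vA_u)+\tfrac14[A_u,A_v]=-\tfrac14[A_u,A_v].
\]
With $b=A_uu$, this gives
\begin{equation}\label{curv}
K(u,v)=\frac{Q_u(v,v)}{4\left(\|u\|^2\|v\|^2-\langle u,v\rangle^2\right)},\qquad
Q_u(v,w)=\langle (A_u^2-A_b)v,w\rangle .
\end{equation}

\begin{defn}
For a tangent vector $u\ne0$, let $K_+(u)$ and $K_-(u)$ be the supremum and the infimum of $K(u,v)$ over all $v$ independent of $u$. The best constant in \eqref{CZbound} is $K_*(u)=\max\{K_+(u),-K_-(u)\}$. We set
\[
T_u=C[u]^2-C[b],\qquad\text{where }\Delta b=(\Delta u)^2-|H_u|^2 .
\]
We write $\Theta(u)$ for the maximum over $M$ of the largest eigenvalue of $T_u$, and $\|T_u\|_\infty$ for the maximum of its operator norm. Finally, $N=H_u-\frac1n(\Delta u)I$ is the traceless part of $H_u$.
\end{defn}

\section{Sectional curvature}

This section is devoted to the following two results.

\begin{thm}\label{main}
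Let $n\ge2$ and $\|u\|=1$. Then
\begin{equation}\label{mainplus}
\tfrac16\Theta(u)\le K_+(u)\le\tfrac14\Theta(u),\qquad K_+(u)\ge\frac{(n-1)\lambda_1}{4nV}.
\end{equation}
Moreover, there is an absolute constant $C_0$ such that
\begin{equation}\label{mainstar}
\tfrac16\|T_u\|_\infty\le K_*(u)\le C_0\|T_u\|_\infty .
\end{equation}
For $n\ge3$ one can take $C_0=3/4$.
\end{thm}

\begin{thm}\label{pinch}
Let $u\neq0$. If $n\ge3$, then $K_-(u)\ge-(n-1)K_+(u)$. If $n=2$, then $K_-(u)\ge-6C_0K_+(u)$.
\end{thm}

The proofs are given in Subsection \ref{proofs}, after three groups of estimates.

\subsection{The upper bound and oscillating directions}

\begin{lem}\label{upper}
For all $v$ we have $Q_u(v,v)\le\int_M(T_u\p v,\p v)$.
\end{lem}

\begin{proof}
Taking $w=A_uv$ in \eqref{cubic} gives $\|A_uv\|\le\|C[u]\p v\|_2$. Also $\langle A_bv,v\rangle=\int_M(C[b]\p v,\p v)$.
\end{proof}

For a $(1,0)$-covector $\xi$ of unit length, we put
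\[
q(\xi)=(C[u]\xi,\xi)^2-(C[b]\xi,\xi).
\]
This is the principal symbol of $A_u^2-A_b$. The usual oscillating test functions detect it.

\begin{lem}\label{symbol}
For every unit covector $\xi$ we have
\[
4\|u\|^2K_-(u)\le q(\xi)\le4\|u\|^2K_+(u).
\]
\end{lem}

\begin{proof}
Let $\xi$ be based at $p$. Choose a function $\ell$ with $\p\ell(p)=\xi$, and a cut-off function $\chi\not\equiv0$ supported where $d\ell\ne0$. Put
\[
v_k=k^{-1}\chi\cos(k\ell),\qquad \sigma=(C[u]\p\ell,\p\ell)/|\p\ell|^2 .
\]
In $\Delta(A_uv_k-\sigma v_k)=\tr(C[u]H_{v_k})-\Delta(\sigma v_k)$ the terms of order $k$ cancel. What remains is a fixed smooth function times $\sin(k\ell)$, plus $O(1/k)$. This tends to zero weakly in $L^2$. By Rellich's theorem, $\|A_uv_k-\sigma v_k\|\to0$.

Since $\p v_k=-\chi\sin(k\ell)\,\p\ell+O(1/k)$, we get $\langle u,v_k\rangle\to0$ and
\[
\|v_k\|^2\to\frac12\int_M\chi^2|\p\ell|^2,\qquad
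Q_u(v_k,v_k)\to\frac12\int_M\chi^2|\p\ell|^2\,q\Big(\frac{\p\ell}{|\p\ell|}\Big).
\]
Now use \eqref{curv} and shrink the support of $\chi$ to $p$.
\end{proof}

\begin{lem}\label{algebra}
At each point of $M$ we have $\tr T_u=n|N|^2$ and
\begin{equation}\label{variance}
0\le(T_u\xi,\xi)-q(\xi)\le\tfrac12|N|^2\qquad(|\xi|=1).
\end{equation}
Equality holds on the left when $\xi$ is an eigenvector of $H_u$. Consequently, at each point,
\begin{equation}\label{maxq}
\max_\xi q(\xi)\ge|N|^2,\qquad \max_\xi q(\xi)\ge\tfrac23\lambda_{\max}(T_u).
\end{equation}
\end{lem}

\begin{proof}
We have $\tr C[u]^2=(n-2)(\Delta u)^2+|H_u|^2$ and $\tr C[b]=(n-1)\big((\Delta u)^2-|H_u|^2\big)$. Their difference is $n|H_u|^2-(\Delta u)^2=n|N|^2$.

The middle term of \eqref{variance} equals $|N\xi|^2-(N\xi,\xi)^2$. This is the variance of a probability distribution on the eigenvalues of $N$, and it vanishes for an eigenvector. It is at most $\frac14(\lambda_{\max}(N)-\lambda_{\min}(N))^2\le\frac12|N|^2$.

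The sum of $q$ over an orthonormal eigenbasis of $H_u$ is therefore $n|N|^2$. This gives the first inequality in \eqref{maxq}. The second follows from
\[
\lambda_{\max}(T_u)\le\max q+\tfrac12|N|^2\le\tfrac32\max q .\qedhere
\]
\end{proof}

\subsection{The lower bound in dimension at least three}

Here $n\ge3$ and $\beta=i\p\bp u$. We define a Hermitian tensor $P$ by
\[
(P\xi,\xi)\,\om_n=i\xi\wedge\bar\xi\wedge\beta^2\wedge\om_{n-3}.
\]
If $|\xi|=1$ and $H'$ is the compression of $H_u$ to $\xi^\perp$, then
\begin{equation}\label{compress}
(C[u]\xi,\xi)=\tr H',\qquad (P\xi,\xi)=(\tr H')^2-|H'|^2 .
\end{equation}
Equivalently, $P=(\Delta b)I-2(\Delta u)H_u+2H_u^2$. In particular $\tr P=(n-2)\Delta b$.

The next lemma bounds the non-local term of the curvature from below by a local one. It is an inequality of Hodge index type, compare \cite{Kun}.

\begin{lem}\label{hodge}
For all $v$ we have
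\[
\|A_uv\|^2\ge\frac{n-1}{n-2}\int_M(P\p v,\p v).
\]
\end{lem}

\begin{proof}
Consider the real $(1,1)$-form $\eta=v\beta-\frac1{n-1}(A_uv)\,\om$. Expanding and using \eqref{cubic}, we find
\begin{equation}\label{index}
\int_M i\p\eta\wedge\bp\eta\wedge\om_{n-3}=\int_M(P\p v,\p v)-\frac{n-2}{n-1}\|A_uv\|^2 .
\end{equation}
We have to show that the left hand side is non-positive.

Let $\Lambda$ be the adjoint of $\om\wedge\cdot\,$, and put
\[
\alpha=\Lambda\p\eta=C[u]\p v-\p A_uv .
\]
By \eqref{cubic}, $\p^*\alpha=0$. If $\gamma$ is a harmonic $(1,0)$-form, then $\om\wedge\gamma$ is harmonic, hence orthogonal to $\p\eta$. So $\alpha$ is orthogonal to $\gamma$. The Hodge decomposition now gives a $(1,0)$-form $\theta$ with $\alpha=\p^*\p\theta$.

Put $\rho=i\p\bp\theta=-i\bp\p\theta$. The K\"ahler identity $[\Lambda,\bp]=-i\p^*$ and the equality $\Lambda\p\theta=0$ give $\Lambda\rho=-\alpha$. Therefore $\Xi=\p\eta+\rho$ is a primitive $(2,1)$-form. By the pointwise Hodge--Riemann relations,
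\[
i\,\Xi\wedge\bar\Xi\wedge\om_{n-3}\le0 .
\]
Finally,
\[
\Xi\wedge\bar\Xi-\p\eta\wedge\bp\eta=\Xi\wedge\bar\rho+\rho\wedge\bp\eta .
\]
On the right, the first term is $\p$-exact and the second is $\bp$-exact. So the left hand side of \eqref{index} equals $\int_M i\,\Xi\wedge\bar\Xi\wedge\om_{n-3}\le0$.
\end{proof}

\begin{prop}\label{lower3}
The tensor $T_u^-=\frac{n-1}{n-2}P-C[b]$ has the following properties.
\begin{enumerate}
\item $Q_u(v,v)\ge\int_M(T_u^-\p v,\p v)$ for all $v$.
\item $\tr T_u^-=0$.
\item $(T_u^-\xi,\xi)\le q(\xi)$ for all unit covectors $\xi$.
\item $T_u^-\ge T_u-2|N|^2I$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (1) is Lemma \ref{hodge}. Property (2) follows from $\tr P=(n-2)\Delta b$ and $\tr C[b]=(n-1)\Delta b$. By \eqref{compress},
\[
q(\xi)-(T_u^-\xi,\xi)=\frac{n-1}{n-2}\Big(|H'|^2-\frac{(\tr H')^2}{n-1}\Big).
\]
The bracket is the squared norm of the traceless part of the compression of $N$ to $\xi^\perp$. So it lies between $0$ and $|N|^2$, which proves (3).

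The tensor $T_u-T_u^-=C[u]^2-\frac{n-1}{n-2}P$ is diagonal in an eigenbasis of $H_u$. On the vectors of this basis $(T_u\xi,\xi)=q(\xi)$. Since $\frac{n-1}{n-2}\le2$, the same formula proves (4).
\end{proof}

\subsection{The lower bound on K\"ahler surfaces}

Lemma \ref{hodge} is not available for $n=2$. We prove instead the following estimate. In this subsection, $C$ denotes absolute constants.

\begin{prop}\label{lower2}
If $n=2$, then $|Q_u(v,v)|\le C\|T_u\|_\infty\|v\|^2$ for all $u$ and $v$.
\end{prop}

We use the resolvents $R_t=(1-t\Delta)^{-1}$, $t>0$. They are self-adjoint on $L^2$. Both $R_t$ and $1-R_t=-t\Delta R_t$ have norm at most one. Hence, by \eqref{L2},
\begin{equation}\label{resolvent}
\|tH_{R_tf}\|_2\le\|f\|_2 .
\end{equation}
The formula $tR_t=\int_0^\infty e^{-s/t}e^{s\Delta}\,ds$ shows that $R_t$ has a positive kernel, and that
\begin{equation}\label{compare}
R_tf\le\frac\tau t\,R_\tau f\qquad\text{for } f\ge0,\ t\le\tau .
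\end{equation}
We begin with the weighted form of the obstacle argument of \cite{BS,OSS}.

\begin{lem}\label{obstacle}
Let $f,h\ge0$ with $\|f\|_2=\|h\|_2=1$. Put $v=R_tf$, $g=R_th$ and $\delta=\int_Mgf=\int_Mvh\in(0,1]$. Then
\[
\int_M g\,|tH_v|\le\delta\Big(2+4\log\frac1\delta\Big).
\]
\end{lem}

\begin{proof}
Fix $\eps>0$. The set $\{\mu\in L^2:0\le\mu\le\eps g\}$ is closed, convex and bounded. So the convex functional $\int_M(f-\mu)R_t(f-\mu)$ has a minimizer $\mu$ on it. Put $z=R_t(f-\mu)\in W^{2,2}$.

By minimality, $\int_Mz\mu'\le\int_Mz\mu$ for every competitor $\mu'$. Thus, almost everywhere, $\mu=\eps g$ on $\Omega=\{z>0\}$ and $\mu=0$ on $\{z<0\}$. Testing $(1-t\Delta)z=f-\mu$ against $z_-=\min\{z,0\}$ gives
\[
\int_M\big(z_-^2+t|\p z_-|^2\big)=\int_Mfz_-\le0 .
\]
So $z\ge0$. It follows that $\int_M\mu g=\delta-\int_Mzh\le\delta$, and therefore
\[
\int_\Omega g^2\le\delta/\eps,\qquad \|\mu\|_2^2\le\eps\delta .
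\]

The second derivatives of $z$ vanish almost everywhere on $\{z=0\}$. Since $v=R_t\mu+z$, we have $H_v=H_{R_t\mu}$ almost everywhere outside $\Omega$. By \eqref{resolvent},
\[
\nu(\eps):=\int_{\{|tH_v|>\eps g\}}g^2\le\int_\Omega g^2+\eps^{-2}\|\mu\|_2^2\le\frac{2\delta}\eps .
\]
We also have $\nu(\eps)\le\|g\|_2^2\le1$, and $\nu(\eps)\le\eps^{-2}$ by \eqref{resolvent}. Now $\int_Mg|tH_v|=\int_0^\infty\nu(\eps)\,d\eps$. Use the bound $1$ on $(0,\delta)$, the bound $2\delta/\eps$ on $(\delta,1/\delta)$, and the bound $\eps^{-2}$ on $(1/\delta,\infty)$.
\end{proof}

In the next two lemmas we assume $n=2$ and $|N|\le1$ on $M$. We put $m=\frac12\Delta u$, so that $C[u]=mI-N$. The letter $m$ also denotes multiplication by $m$. No bound on $m$ is assumed. We define an operator $B$ on $L^2$ by
\[
Bf=\tr(NH_w),\qquad\text{where }\Delta w=f-\frac1V\int_Mf .
\]
By \eqref{L2}, its operator norm on $L^2$ satisfies $\|B\|_{\rm op}\le1$.

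\begin{lem}\label{decay}
We have $\|[m,R_t]\|_{\rm op}\le2$. Moreover, let $J,J'\subset\mathbb R$ be disjoint intervals at distance $L\ge0$. If $f,h\ge0$ vanish outside $m^{-1}(J)$ and $m^{-1}(J')$ respectively, then
\[
\int_M R_th\;|tH_{R_tf}|\le Ce^{-L/16}\|f\|_2\|h\|_2 .
\]
\end{lem}

\begin{proof}
For $f,h\in L^2$ put $v=R_tf$ and $g=R_th$. The symmetry of $c$ extends to $W^{2,2}$, and it says that $\int_Mg\tr(C[u]H_v)=\int_Mv\tr(C[u]H_g)$. Inserting $t\Delta v=v-f$ and $t\Delta g=g-h$, we obtain
\begin{equation}\label{comm}
\int_Mh\,[m,R_t]f=\int_Mm\,vh-\int_Mm\,gf=t\int_M\tr\big(N(gH_v-vH_g)\big).
\end{equation}
The first claim follows from \eqref{resolvent}.

For the second claim, normalize $f$ and $h$ as in Lemma \ref{obstacle}. The functions $vh$ and $gf$ are non-negative, and both have integral $\delta$. They are carried by $m^{-1}(J')$ and $m^{-1}(J)$ respectively. So the middle member of \eqref{comm} has absolute value at least $L\delta$. By Lemma \ref{obstacle}, applied twice, the last member has absolute value at most $\delta(4+8\log\frac1\delta)$. Hence $\delta\le e^{(4-L)/8}$. Since $\delta(2+4\log\frac1\delta)\le C\sqrt\delta$, Lemma \ref{obstacle} gives the claim.
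\end{proof}

\begin{lem}\label{twoscale}
For $0<t\le\tau$ we have
\[
\|R_t[m,B](1-R_\tau)\|_{\rm op}\le C(\tau/t)^{1/4}.
\]
\end{lem}

\begin{proof}
Let $X=R_tB(1-R_\tau)$, so that $\|X\|_{\rm op}\le1$. For $f,h\ge0$, \eqref{compare} gives
\[
\Big|\int_Mh\,Xf\Big|\le\int_MR_th\,|\tau H_{R_\tau f}|\le\frac\tau t\int_MR_\tau h\,|\tau H_{R_\tau f}| .
\]
Let $\Pi_j$ be multiplication by the indicator function of $\{j\le m<j+1\}$. We split functions into positive and negative parts and apply Lemma \ref{decay}. For integers $j$ and $d\neq0$, this yields
\[
\|\Pi_{j+d}X\Pi_j\|_{\rm op}\le\min\Big\{1,\;C\frac\tau te^{-|d|/16}\Big\}\le C\Big(\frac\tau t\Big)^{1/4}e^{-|d|/64}.
\]
By orthogonality, $X_d=\sum_j\Pi_{j+d}X\Pi_j$ obeys the same bound. We have $[\lfloor m\rfloor,X]=\sum_dd\,X_d$ and $|m-\lfloor m\rfloor|\le1$. Therefore $\|[m,X]\|_{\rm op}\le C(\tau/t)^{1/4}$. Finally,
\[
R_t[m,B](1-R_\tau)=[m,X]-[m,R_t]B(1-R_\tau)+R_tB[m,R_\tau].
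\]
By Lemma \ref{decay}, each of the last two terms has norm at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower2}]
Both sides are quadratic in $u$. So it suffices to prove $|Q_u(v,v)|\le C\|v\|^2$ when $\|T_u\|_\infty\le1$. Then $|N|^2=\frac12\tr T_u\le1$, and the tensor $S=T_u-N^2$ satisfies $|S|\le3$.

Since $C[b]=m^2I-2mN-S$, we have
\[
\Delta A_uv=(m-B)\Delta v,\qquad \Delta A_bv=(m^2-2mB)\Delta v-\tr(SH_v).
\]
In the combination which gives the curvature, $m$ survives only inside a commutator:
\[
\Delta(A_u^2-A_b)v=\big([m,B]+B^2\big)\Delta v+\tr(SH_v).
\]
Hence, for all $v$ and $w$,
\begin{equation}\label{reduce}
|Q_u(v,w)|\le\Big|\int_Mw\,[m,B]\Delta v\Big|+4\|\Delta v\|_2\|w\|_2 .
\end{equation}

Modulo constants, write $v=\sum_{j\in\mathbb Z}v_j$, where $v_j$ collects the eigenfunctions of $-\Delta$ with eigenvalue in $[4^j,4^{j+1})$. For $j\le k$, put $\tau=4^{-j}$ and $t=4^{-k}$. We can write
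\[
\Delta v_j=(1-R_\tau)f,\quad \|f\|_2\le2\|\Delta v_j\|_2,\qquad v_k=R_th,\quad\|h\|_2\le5\|v_k\|_2 .
\]
Moreover $\|\Delta v_j\|_2\le2^{j+1}\|v_j\|$ and $\|v_k\|_2\le2^{-k}\|v_k\|$. So \eqref{reduce} and Lemma \ref{twoscale} give
\[
|Q_u(v_j,v_k)|\le C\,2^{(k-j)/2}\|\Delta v_j\|_2\|v_k\|_2\le C\,2^{-(k-j)/2}\|v_j\|\,\|v_k\| .
\]
The form $Q_u$ is symmetric and continuous for $\|\cdot\|$, and $\sum_j\|v_j\|^2=\|v\|^2$. Summing over $j$ and $k$ completes the proof.
\end{proof}

\subsection{Proof of the main results}\label{proofs}

We take $\|u\|=1$. By \eqref{curv}, $4K_+(u)$ and $4K_-(u)$ are the supremum and the infimum of $Q_u(v,v)$ over the unit vectors $v$ orthogonal to $u$.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{upper} gives $4K_+(u)\le\Theta(u)$. Lemma \ref{symbol} and \eqref{maxq} give $4K_+(u)\ge\frac23\Theta(u)$. Together with \eqref{L2}, they also give
\[
4K_+(u)\ge\max_M|N|^2\ge\frac1V\int_M|N|^2=\frac{n-1}{nV}\|\Delta u\|_2^2\ge\frac{(n-1)\lambda_1}{nV}.
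\]
This proves \eqref{mainplus}.

By Lemma \ref{symbol} and \eqref{variance}, $4K_-(u)\le\min_M\lambda_{\min}(T_u)$. With \eqref{mainplus}, this proves the left inequality of \eqref{mainstar}.

For $n=2$, the right inequality is Proposition \ref{lower2}. For $n\ge3$, note that $|N|^2=\frac1n\tr T_u\le\|T_u\|_\infty$. Parts (1) and (4) of Proposition \ref{lower3} then give $4K_-(u)\ge-3\|T_u\|_\infty$. Since $4K_+(u)\le\|T_u\|_\infty$, we obtain $K_*(u)\le\frac34\|T_u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
Let $n\ge3$. By Lemma \ref{symbol} and Proposition \ref{lower3}(3), every eigenvalue of $T_u^-$ is at most $4K_+(u)$. As $T_u^-$ is traceless, every eigenvalue is at least $-4(n-1)K_+(u)$. Now apply Proposition \ref{lower3}(1).

If $n=2$, then $\tr T_u\ge0$ implies $\|T_u\|_\infty=\Theta(u)\le6K_+(u)$. The claim follows from \eqref{mainstar}.
\end{proof}

\begin{rmk}\label{radial}
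The argument of \cite{CZ} controls $K_*(u)$ through the sup norms of $C[u]$ and $C[b]$, taken separately. These can be much larger than their combination $T_u$.

For example, suppose that $\om$ is Euclidean on a coordinate ball $\{s<s_0\}$, where $s=|z|^2$. Let $\psi$ be smooth with compact support in $[0,s_0)$. Take $u$ radial with $du/ds=\psi$, and constant outside the ball. Then $H_u$ has the eigenvalue $\psi$ with multiplicity $n-1$, and the eigenvalue $\psi+s\psi'$. It follows that $b$ is radial with $db/ds=(n-1)\psi^2$, and that the eigenvalues of $T_u$ are $0$ and $(s\psi')^2$. One can keep $|s\psi'|\le1$ while $C[u](0)=(n-1)\psi(0)I$ is as large as one likes.
\end{rmk}

\section{The example of concentrating directions}

We now show that the constant $n-1$ in Theorem \ref{pinch} and the constant $\frac14$ in \eqref{mainplus} are optimal at every point of every space $\HH$.

\begin{thm}\label{sharp}
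Let $n\ge2$ and $\om\in\HH$. There are a constant $C_1$ and functions $u_k$, $k\geq1$, bounded in $C^2(M)$ and with $\inf_k\|u_k\|>0$, such that
\[
k-1\le4\|u_k\|^2K_+(u_k)\le\Theta(u_k)\le k+C_1,\qquad 4\|u_k\|^2K_-(u_k)\le1-(n-1)k .
\]
In particular, for $n\ge3$,
\[
\inf_{u\ne0}\frac{K_-(u)}{K_+(u)}=-(n-1).
\]
\end{thm}

Fix $p\in M$, and holomorphic coordinates centered at $p$ in which $\om(p)=i\sum dz^j\wedge d\bar z^j$. Let $E=\operatorname{diag}(1,\dots,1,1-n)$. In this section constants may depend on $(M,\om)$.

\begin{lem}\label{bump}
There is $f\in C_c^\infty(\mathbb C^n\setminus\{0\})$ such that the functions $f_\eps(z)=\eps^2f(z/\eps)$ on $M$ satisfy the following as $\eps\to0$:
\begin{enumerate}
\item $\|T_{f_\eps}\|_\infty\le C_1$, for a constant $C_1$ independent of $\eps$;
\item $T_{f_\eps}\to0$ uniformly outside each neighborhood of $p$;
\item $T_{f_\eps}(p)\to E$.
\end{enumerate}
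\end{lem}

\begin{proof}
We first work in flat $\mathbb C^n$. Let $\Gamma=-c_n|z|^{2-2n}$, with $c_n>0$, be the fundamental solution of $\Delta$. Let $\Phi=\Gamma_{n\bar n}$, which is even and harmonic away from $0$. For $f\in C_c^\infty(\mathbb C^n\setminus\{0\})$, put $F=\tr(C[f]H_f)$ and $b_0=\Gamma*F$. The integrations by parts behind \eqref{cubic} give
\[
(b_0)_{n\bar n}(0)=\int\Phi F=-\int(C[\Phi]\p f,\p f)=\int(H_\Phi\p f,\p f).
\]
At $(0,\dots,0,1)$ we have $\Phi_{n\bar n}=-c_nn^2(n-1)^2<0$. Let $\chi\not\equiv0$ be a $U(n-1)$-invariant cut-off function supported near this point, where $\Phi_{n\bar n}<0$. For $f=\chi\cos(\kappa\operatorname{Re}z^n)$ with $\kappa$ large, the last integral is negative. The matrix $H_{b_0}(0)$ is $U(n-1)$-invariant, and it is traceless because $F(0)=0$. So it is a positive multiple of $E$. We multiply $f$ by a constant to get $H_{b_0}(0)=E$.

On $M$, put $F_\eps=\tr(C[f_\eps]H_{f_\eps})$. The functions $F_\eps(\eps z)$ are supported in a fixed compact set and converge smoothly to $F$. Solve $\Delta b_\eps=F_\eps$ by means of the Green function, which satisfies $|G(x,y)|\le C\dist(x,y)^{2-2n}$ (see \cite[Chapter 4]{Aub}). With $r=\dist(p,\cdot)$, we obtain
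\[
|b_\eps|\le C\eps^{2n}(\eps+r)^{2-2n},\qquad |H_{b_\eps}|\le C\eps^{2n}(\eps+r)^{-2n}.
\]
The second bound follows from the first by the interior Schauder estimates on balls of radius comparable to $\eps+r$. Since $C[f_\eps]$ is uniformly bounded and supported in $\{r\le C\eps\}$, this proves (1) and (2).

By the same estimates, the functions $\eps^{-2}b_\eps(\eps z)$ are precompact in $C^2_{\rm loc}(\mathbb C^n)$ as $\eps\to0$. Each limit has flat Laplacian $F$ and tends to zero at infinity, so it equals $b_0$. As $f_\eps$ vanishes near $p$, we get $T_{f_\eps}(p)=H_{b_\eps}(p)\to E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $u$ and $w$ have disjoint supports, then $A_uw=0$ and $C[u]C[w]=0$. Hence $T_{u+w}=T_u+T_w$.

Starting from $u_0=0$, we construct sums $u_k=f_{\eps_1}+\dots+f_{\eps_k}$ of functions with disjoint supports such that
\begin{equation}\label{induct}
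-I<T_{u_k}(p)-kE<I,\qquad T_{u_k}\le(k+C_1)I\quad\text{on }M .
\end{equation}
Suppose that $u_k$ is given. Since $E\le I$, there is a neighborhood $U$ of $p$ on which $u_k=0$ and $T_{u_k}\le(k+1)I$. Put $u_{k+1}=u_k+f_\eps$, with $\eps$ so small that $f_\eps$ is supported in $U$. We check \eqref{induct} for $k+1$ and small $\eps$. The first condition follows from Lemma \ref{bump}(3). The second follows from Lemma \ref{bump}(1) on $U$, and from Lemma \ref{bump}(2) outside $U$.

As the supports are disjoint, the $u_k$ are bounded in $C^2$, and $\|u_k\|\ge\|u_1\|>0$. Lemma \ref{upper} and \eqref{induct} give the upper bound for $K_+(u_k)$. At $p$ we have $C[u_k]=0$, so $q(\xi)=(T_{u_k}\xi,\xi)$ there. Lemma \ref{symbol}, applied to $\xi=dz^1$ and $\xi=dz^n$, gives the other two bounds. The last assertion follows by letting $k\to\infty$ and using Theorem \ref{pinch}.
\end{proof}

\begin{rmk}
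Theorem \ref{sharp} also shows that, for unit vectors $u$, the constant in \eqref{CZbound} cannot be bounded in terms of $\om$ and the $C^2$ norm of $u$.
\end{rmk}

\begin{rmk}
For $n=2$, Theorems \ref{pinch} and \ref{sharp} place the best pinching constant between $1$ and $6C_0$. We do not know whether it equals $1$, which is the value suggested by the higher dimensions. We do not claim that the constants $\frac16$ and $\frac34$ in Theorem \ref{main} are optimal.
\end{rmk}

\end{document}
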